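\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Con}{\mathrm{Con}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\JJ}{\mathcal J}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Congruences of Wide Lattices and Matchings in the Weak Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results about finite lattices.
\begin{itemize}
\item First, we show that a lattice with $n$ elements and width $w\geq 3$ has at most $2^{n-w-1}$ congruences, and we determine the lattices attaining this bound. This solves an open problem of Cz\'edli.
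\item Second, we show that in a finite Coxeter group, every Bruhat order ideal can be matched upward in the left weak order onto each of its left translates. This establishes, in all types, a consequence of the conjecture of Gaetz and Gao that the weak order is strongly Sperner.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
This article concerns two problems about antichains in finite lattices. The first asks how many congruences a lattice can have if it contains a large antichain. We solve this problem completely. The second is the Sperner problem for the weak order on a finite Coxeter group. We do not solve that problem, but we prove a matching property that an affirmative answer would imply. The two sections below are logically independent.

\subsection{Notation and Terminology}
All posets in this article are finite. We write $x\lessdot y$ when $y$ covers $x$. An \dfn{order ideal} is a downward-closed subset. The \dfn{width} of a poset $P$, denoted $\wid(P)$, is the maximum size of an antichain in $P$.

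An element $j$ of a lattice is \dfn{join-irreducible} if it covers exactly one element, which we denote by $j_*$. An element is \dfn{join-reducible} if it is the join of two incomparable elements. Every element other than the minimum is of exactly one of these two kinds. We define \dfn{meet-reducible} elements dually. For $k\geq 2$, let $M_k$ be the lattice consisting of a minimum, a maximum, and $k$ pairwise incomparable elements between them. Let $M_1$ be the one-element lattice.

\subsection{Outline}
\begin{itemize}[leftmargin=*]
\item \cref{sec:congruences} treats congruences. We prove that no lattice of width $w$ has a larger congruence density than $M_w$, and we classify the extremal lattices (\cref{thm:width}). The proof tracks the width along a maximal chain of quotients.
\item \cref{sec:weak} treats the weak order. We construct a matrix, supported on the weak order, that intertwines two triangular matrices, and we read a matching from one of its minors (\cref{thm:matching}).
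\end{itemize}

\section{Congruences and Width}\label{sec:congruences}
A \dfn{congruence} of a lattice $L$ is an equivalence relation $\alpha$ on $L$ that is compatible with meets and joins. Its equivalence classes, called \dfn{blocks}, are intervals of $L$, and they form the quotient lattice $L/\alpha$. A block is \dfn{trivial} if it has only one element. Let $\Con(L)$ be the lattice of congruences of $L$, and let $\con(x,y)$ be the smallest congruence identifying $x$ and $y$. We say $L$ is \dfn{simple} if $|\Con(L)|=2$.

It follows from work of Freese \cite{Freese} that $|\Con(L)|\leq 2^{|L|-1}$, and chains attain this bound. The \dfn{congruence density} of $L$ is
\[
\cd(L)=\frac{|\Con(L)|}{2^{|L|-1}}.
\]
Cz\'edli \cite{CzedliNote} found the second largest possible density, and Mure\c{s}an and Kulin \cite{MK} found the next three. Recently, Cz\'edli \cite{Czedli} described all lattices of density greater than $3/32$. In the same article, he asked whether every finite lattice $L$ satisfies $\cd(L)\leq\cd(M_{\wid(L)})$, and he noted that his results give an affirmative answer when $\wid(L)\leq 3$. Since $M_w$ is simple for $w\geq 3$, we have
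\[
\cd(M_1)=1,\qquad \cd(M_2)=\tfrac12,\qquad\text{and}\qquad \cd(M_w)=2^{-w}\quad\text{for }w\geq 3.
\]

The following theorem answers Cz\'edli's question. For $w\geq 3$, we call a lattice a \dfn{tailed $M_w$} if it is obtained from $M_w$ by placing one chain below it and another chain above it; either chain may be empty.

\begin{theorem}\label{thm:width}
If $L$ is a finite lattice of width $w$, then
\[
\cd(L)\leq\cd(M_w).
\]
When $w\geq 3$, this says that $|\Con(L)|\leq 2^{|L|-w-1}$, and equality holds if and only if $L$ is a tailed~$M_w$.
\end{theorem}

Let $\JJ(L)$ be the poset of join-irreducible elements of $\Con(L)$. We will use the following standard facts; see \cite{FJN,Gratzer}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The lattice $\Con(L)$ is distributive, so it is isomorphic to the lattice of order ideals of $\JJ(L)$.
\item\label{F2} If $x\lessdot y$, then $\con(x,y)\in\JJ(L)$. Every element of $\JJ(L)$ has the form $\con(j_*,j)$ for some join-irreducible $j\in L$.
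\item\label{F3} The lattice $\Con(L/\alpha)$ is isomorphic to the lattice of congruences of $L$ containing $\alpha$. In particular, if $\alpha$ is an atom of $\Con(L)$, then $\JJ(L/\alpha)$ is isomorphic to $\JJ(L)\setminus\{\alpha\}$.
\end{enumerate}

Define the \dfn{excess} of $L$ to be
\[
e(L)=|L|-|\JJ(L)|-\wid(L).
\]
By \ref{F1}, we have
\begin{equation}\label{eq:basic}
|\Con(L)|\leq 2^{|\JJ(L)|}=2^{|L|-\wid(L)-e(L)},
\end{equation}
with equality if and only if $\JJ(L)$ is an antichain.

\subsection{Passing to Quotients}
Let $[x]$ denote the block of a congruence $\alpha$ containing $x$. Suppose $\{c\}$ is a trivial block. If $[c]\leq[x]$, then $c\wedge x\in[c]$, so $c\leq x$. Together with the dual argument, this shows that
\begin{equation}\label{eq:trivial}
[c]\leq [x]\iff c\leq x\qquad\text{and}\qquad [c]\geq[x]\iff c\geq x
\end{equation}
for all $x\in L$.

\begin{lemma}\label{lem:width}
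Let $\alpha$ be a congruence of $L$, and suppose $r=|L|-|L/\alpha|$ is positive. Then
\begin{equation}\label{eq:width}
\wid(L)\leq\wid(L/\alpha)+r-1.
\end{equation}
If equality holds and $r\geq 2$, then $r=2$, and $\alpha$ has exactly two nontrivial blocks $\{a_0<a_1\}$ and $\{b_0<b_1\}$. These can be named so that every maximum antichain of $L$ contains $a_1$ and $b_0$ and so that $a_0=a_1\wedge b_0$ and $b_1=a_1\vee b_0$.
\end{lemma}

\begin{proof}
Let $A$ be a maximum antichain of $L$, and let $A'$ be the set of elements of $A$ that lie in nontrivial blocks. A nontrivial block $B$ is an interval, so $|A\cap B|\leq |B|-1$, and equality forces $|B|=2$. Summing over the nontrivial blocks gives $|A'|\leq r$.

By \eqref{eq:trivial}, the blocks of the elements of $A\setminus A'$ form an antichain in $L/\alpha$, and each of them is incomparable to the block of each element of $A'$. If $A'=\emptyset$, then $\wid(L/\alpha)\geq\wid(L)$, so \eqref{eq:width} holds and is strict when $r\geq 2$. Now assume $A'\neq\emptyset$, and let $k\geq 1$ be the width of the image of $A'$ in $L/\alpha$. Then
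\[
\wid(L/\alpha)\geq |A|-|A'|+k\geq\wid(L)-r+1,
\]
which is \eqref{eq:width}.

Suppose equality holds and $r\geq 2$. Then $|A'|=r$ and $k=1$. Hence, there are exactly $r$ nontrivial blocks, each has two elements, each contains exactly one element of $A$, and together they form a chain in $L/\alpha$. If $B<B'$ are two of these blocks, then $\min B<\min B'<\max B'$ and $\max B<\max B'$. Therefore, $A$ must contain $\max B$ and $\min B'$. If there were three nontrivial blocks, then $A$ would contain both elements of the middle one. Thus, $r=2$.

Let $B=\{a_0<a_1\}$ be the lower block, and let $B'=\{b_0<b_1\}$ be the upper block. We have shown that $a_1,b_0\in A$. The element $a_1\wedge b_0$ lies in $B$ and is not $a_1$, so it is $a_0$. Dually, $a_1\vee b_0=b_1$.
\end{proof}

Let $\alpha$ be an atom of $\Con(L)$, and let $r=|L|-|L/\alpha|$. By \ref{F3} and Lemma~\ref{lem:width}, we have
\begin{equation}\label{eq:excess}
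e(L)-e(L/\alpha)=\wid(L/\alpha)+r-1-\wid(L)\geq 0.
\end{equation}
Say $\alpha$ is \dfn{tight} if $e(L)=e(L/\alpha)$. This happens exactly when equality holds in \eqref{eq:width}.

\begin{corollary}\label{cor:monotone}
If $K$ is a quotient of $L$, then $e(L)\geq e(K)\geq 0$.
\end{corollary}

\begin{proof}
Every quotient of a finite lattice can be reached by repeatedly factoring out an atom of the congruence lattice, so \eqref{eq:excess} shows that $e(L)\geq e(K)$. The one-element lattice is a quotient of $K$, and its excess is $0$.
\end{proof}

In view of \eqref{eq:basic}, Corollary~\ref{cor:monotone} proves the inequality in \cref{thm:width} up to a factor of $2$. The missing factor cannot come from a better lower bound on the excess, as the next example shows.

\begin{example}\label{exam:seven}
Let $L$ consist of a minimum, a maximum, a copy $\{a_0,a_1,b_0,b_1\}$ of $M_2$ between them, and an element $c$ incomparable to all four elements of this copy. Then $|L|=7$ and $\wid(L)=3$. The join-irreducible elements $a_0,a_1,b_0,c$ give four different congruences, so $e(L)=0$. However, the congruences given by $a_1$ and $b_0$ both lie below those given by $a_0$ and $c$. Consequently, $L$ has only $7$ congruences, while \cref{thm:width} permits $8$.
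\end{example}

\subsection{The Upper Bound}
We now show that the configuration of congruences in Example~\ref{exam:seven} is unavoidable.

\begin{lemma}\label{lem:zero}
If $e(L)=0$ and $\wid(L)\geq 3$, then there are distinct $\beta_1,\beta_2,\gamma_1,\gamma_2\in\JJ(L)$ such that $\beta_i<\gamma_j$ for all $i,j\in\{1,2\}$.
\end{lemma}

\begin{proof}
We use induction on $n=|L|$. Let $\alpha$ be an atom of $\Con(L)$. By Corollary~\ref{cor:monotone}, we have $e(L/\alpha)=0$, so $\alpha$ is tight. If $\wid(L/\alpha)\geq 3$, then the result follows from the induction hypothesis and \ref{F3}.

Now assume $\wid(L/\alpha)\leq 2$. Equality in \eqref{eq:width} forces $r\geq 2$, so Lemma~\ref{lem:width} gives $r=2$ and $\wid(L)=3$. In the notation of that lemma, a maximum antichain has the form $\{a_1,b_0,c\}$. The block of $c$ is trivial, so \eqref{eq:trivial} shows that $c$ is incomparable to each of $a_0,a_1,b_0,b_1$. Set
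\[
t=c\vee b_1\qquad\text{and}\qquad o=c\wedge a_0.
\]

Because $e(L)=0$, we have $|\JJ(L)|=n-3$. By \ref{F2}, the lattice $L$ has at least $n-3$ join-irreducible elements, so it has at most two join-reducible elements. The distinct elements $b_1$ and $t$ are join-reducible. It follows that they are the only join-reducible elements and that the map $j\mapsto\con(j_*,j)$ is injective on the set of join-irreducible elements. Dually, $a_0$ and $o$ are the only meet-reducible elements. The element $c\wedge b_1$ is meet-reducible and lies below $c$, so
\[
c\wedge b_1=o.
\]

Choose elements $p$ and $q$ covering $o$ such that $p\leq a_0$ and $q\leq c$. Then $p\nleq c$ and $q\nleq b_1$. The four elements $a_1,b_0,p,q$ are distinct, and none of them is $b_1$, $t$, or the minimum of $L$. Hence, they are join-irreducible, and the congruences
\[
\beta_1=\con((a_1)_*,a_1),\quad \beta_2=\con((b_0)_*,b_0),\quad \gamma_1=\con(o,p),\quad \gamma_2=\con(o,q)
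\]
are distinct elements of $\JJ(L)$. Since $(a_1)_*$ and $(b_0)_*$ lie weakly above $a_0$, both $\beta_1$ and $\beta_2$ are contained in $\con(a_0,b_1)$. It remains to show that each of $\gamma_1$ and $\gamma_2$ identifies $a_0$ with $b_1$.

The elements $p$ and $c$ are incomparable, so $p\vee c$ is a join-reducible element above $c$. Thus, $p\vee c=t$, and $\gamma_1$ identifies $c=o\vee c$ with $t$. Taking meets with $b_1$, we find that $\gamma_1$ identifies $o$ with $b_1$. Since $o\leq a_0\leq b_1$, it also identifies $a_0$ with $b_1$.

The elements $q$ and $a_0$ are incomparable, so $q\vee a_0$ is join-reducible. Since $q\nleq b_1$, we must have $q\vee a_0=t$. Thus, $\gamma_2$ identifies $a_0=o\vee a_0$ with $t$. Since $a_0\leq b_1\leq t$, it also identifies $a_0$ with~$b_1$.
\end{proof}

\subsection{The Extremal Lattices}
To classify the cases of equality, we need to understand lattices $L$ for which $\JJ(L)$ is an antichain. By \ref{F3}, this property passes to quotients.

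\begin{lemma}\label{lem:split}
Suppose $\JJ(L)$ is an antichain and $\wid(L)\geq 3$. If $\alpha$ is a tight atom of $\Con(L)$, then $\alpha$ has exactly one nontrivial block. This block has two elements, and every other element of $L$ lies either below both of them or above both of them.
\end{lemma}

\begin{proof}
Let $N$ be the union of the nontrivial blocks of $\alpha$. We claim that each $c\in L$ is comparable to some element of $N$.

Suppose otherwise, and choose elements $x<y$ in a common block. Since $\alpha$ is an atom, we have $\alpha=\con(x,y)$. The elements $c\vee x$ and $c\vee y$ lie in the same block, and they are not in $N$ because they are comparable to $c$. Hence, $y\leq c\vee x$. The congruence $\con(c\wedge x,c)$ identifies $x$ with $c\vee x$, so it contains $\alpha$.

Choose a saturated chain $c\wedge x=z_0\lessdot\cdots\lessdot z_k=c$. Then $\alpha\leq\bigvee_i\con(z_{i-1},z_i)$, so distributivity gives $\alpha\leq\con(z_{i-1},z_i)$ for some $i$. Both of these congruences lie in the antichain $\JJ(L)$, so they are equal. But then $z_i\in N$ and $z_i\leq c$, which is a contradiction. This proves the claim.

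Let $r=|L|-|L/\alpha|$, and suppose $r\geq 2$. By Lemma~\ref{lem:width}, we have $N=\{a_0,a_1,b_0,b_1\}$, and a maximum antichain contains $a_1$, $b_0$, and some third element $c$. By \eqref{eq:trivial}, the element $c$ is incomparable to every element of $N$, contradicting the claim. Therefore, $r=1$. The last assertion now follows from the claim and \eqref{eq:trivial}.
\end{proof}

\begin{lemma}\label{lem:distributive}
If $L$ is distributive and $\wid(L)\geq 3$, then $e(L)\geq 2$.
\end{lemma}

\begin{proof}
Identify $L$ with the lattice of order ideals of a poset $Q$. For each induced subposet $Q'$ of $Q$, the map $I\mapsto I\cap Q'$ exhibits the lattice of order ideals of $Q'$ as a quotient of $L$. If $Q$ has a $3$-element antichain, then the $8$-element Boolean lattice is a quotient of $L$. Its excess is $8-3-3=2$.

Otherwise, Dilworth's chain decomposition theorem lets us partition $Q$ into two chains $C$ and $D$. Three pairwise incomparable order ideals can be named $I_1,I_2,I_3$ so that their intersections with $C$ strictly increase and their intersections with $D$ strictly decrease. Then $I_3\setminus I_1$ and $I_1\setminus I_3$ are chains with at least two elements each, and no element of one is comparable to an element of the other. Hence, the product of two $3$-element chains is a quotient of $L$. Its excess is $9-4-3=2$.

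In either case, the result follows from Corollary~\ref{cor:monotone}.
\end{proof}

\begin{proof}[Proof of \cref{thm:width}]
Let $n=|L|$. By \eqref{eq:basic} and Corollary~\ref{cor:monotone}, we have $\cd(L)\leq 2^{1-w}$. This is the desired inequality when $w\leq 2$, so assume $w\geq 3$.

If $e(L)\geq 1$, then \eqref{eq:basic} gives $|\Con(L)|\leq 2^{n-w-1}$. If $e(L)=0$, then there are at most $7$ possibilities for the intersection of an order ideal of $\JJ(L)$ with the set $\{\beta_1,\beta_2,\gamma_1,\gamma_2\}$ from Lemma~\ref{lem:zero}. In this case,
\[
|\Con(L)|\leq 7\cdot 2^{|\JJ(L)|-4}=\tfrac78\cdot 2^{n-w-1}.
\]
This proves the inequality. It also shows that equality holds if and only if $e(L)=1$ and $\JJ(L)$ is an antichain.

A congruence of a tailed $M_w$ is specified by deciding independently whether to collapse the copy of $M_w$ and whether to collapse each of the $n-w-2$ cover relations outside of that copy. Hence, a tailed $M_w$ attains equality.

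Conversely, suppose $e(L)=1$ and $\JJ(L)$ is an antichain. Then $\Con(L)$ is Boolean, so $L$ embeds into the product of its simple quotients. Lemma~\ref{lem:distributive} tells us that $L$ is not distributive, so one of these simple quotients, say $K$, has more than two elements. We have $\wid(K)\leq|K|-2$, so
\[
1=e(L)\geq e(K)=|K|-1-\wid(K)\geq 1.
\]
Thus, $\wid(K)=|K|-2$. Neither $M_2$ nor the $3$-element chain is simple, so $K\cong M_k$ for some $k\geq 3$.

Choose a sequence $L=L_0,L_1,\ldots,L_h=K$ in which each $L_{i+1}$ is the quotient of $L_i$ by an atom $\alpha_i$ of $\Con(L_i)$. By Corollary~\ref{cor:monotone}, every $L_i$ has excess $1$, so every $\alpha_i$ is tight. Each $\JJ(L_i)$ is an antichain, and $\wid(L_i)\geq\wid(K)\geq 3$ because antichains lift from quotients. According to Lemma~\ref{lem:split}, we obtain $L_i$ from $L_{i+1}$ by taking an element that is comparable to all other elements and replacing it with a $2$-element chain. This operation sends a tailed $M_k$ to a tailed $M_k$. We conclude that $L$ is a tailed $M_k$, and then $k=w$.
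\end{proof}

\section{Matchings in the Weak Order}\label{sec:weak}
Let $(W,S)$ be a finite Coxeter system with length function $\ell$ and longest element $w_\circ$. We write $\leq$ for the Bruhat order and $\lessdot$ for its cover relations. The \dfn{left weak order} $\leq_{\mathrm L}$ is generated by the relations $w<_{\mathrm L}sw$, where $s\in S$ and $\ell(sw)>\ell(w)$. We refer to \cite{BB} for background.

Bj\"orner \cite{Bjorner} raised the Sperner problem for the weak order. A graded poset is \dfn{strongly Sperner} if, for every $k$, no union of $k$ antichains is larger than the union of the $k$ largest ranks. Gaetz and Gao \cite{GG} proved that the weak order on the symmetric group is strongly Sperner, and they conjectured the same for all finite Coxeter groups. The weak order is rank-symmetric and rank-unimodal, so by \cite[Lemma~1.1]{Stanley}, their conjecture would yield a matching from the bottom $k+1$ ranks to the top $k+1$ ranks that moves every element upward. We construct such matchings uniformly in all types, as a special case of the following theorem.

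\begin{theorem}\label{thm:matching}
Let $I$ be an order ideal of the Bruhat order on $W$, and let $g\in W$. There is a bijection $\varphi\colon I\to gI$ such that $w\leq_{\mathrm L}\varphi(w)$ for all $w\in I$.
\end{theorem}

Taking $g=w_\circ$ and $I=\{w\in W:\ell(w)\leq k\}$ gives the promised matching.

\begin{corollary}\label{cor:ranks}
For each $k\geq 0$, there is a bijection
\[
\varphi\colon\{w\in W:\ell(w)\leq k\}\to\{w\in W:\ell(w)\geq\ell(w_\circ)-k\}
\]
such that $w\leq_{\mathrm L}\varphi(w)$ for all $w$.
\end{corollary}

Corollary~\ref{cor:ranks} does not provide disjoint saturated chains, so it does not settle the conjecture of Gaetz and Gao.

Let $V$ be the reflection representation of $W$, with invariant inner product $\langle\cdot,\cdot\rangle$. For a root $\beta$, let $t_\beta$ be the corresponding reflection, and let $\beta^\vee=2\beta/\langle\beta,\beta\rangle$. Let $\alpha_s$ be the simple root corresponding to $s\in S$. Fix $\lambda\in V$ with trivial stabilizer. For $\xi\in V$ and $s\in S$, define operators on the real vector space with basis $\{e_w:w\in W\}$ by
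\[
De_w=\sum_{\substack{\beta>0\\ wt_\beta\lessdot w}}\langle\lambda,\beta^\vee\rangle e_{wt_\beta},\qquad
H_\xi e_w=\langle w\lambda,\xi\rangle e_w,\qquad
U_se_w=\begin{cases}e_{sw}&\text{if }sw>w\\ 0&\text{if }sw<w.\end{cases}
\]

These operators come from Schubert calculus. The coefficients of $D$ are those in Chevalley's formula, and the operators $U_s$ generate the nilCoxeter algebra. Products of factors of the form $1+aU_s$ appear in the work of Fomin and Stanley \cite{FS} and of Billey \cite{Billey}. The commutator computation in the next proof is the one underlying the dual graded graphs of Lam and Shimozono \cite{LS}; we include it for completeness.

\begin{lemma}\label{lem:intertwine}
Let $s\in S$ and $\xi\in V$, and set $a=\langle\alpha_s,\xi\rangle$. Then
\[
(D+H_{s\xi})(1+aU_s)=(1+aU_s)(D+H_\xi).
\]
\end{lemma}

\begin{proof}
We first show that $DU_s-U_sD=H_{\alpha_s^\vee}$. We use the lifting property \cite[Proposition~2.2.7]{BB}, which states that if $u<v$, $su>u$, and $sv<v$, then $u\leq sv$ and $su\leq v$.

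Suppose $sw>w$. By the lifting property, the elements covered by $sw$ are $w$ and the elements $sv$ such that $v\lessdot w$ and $sv>v$. If $v=wt_\beta$, then $sv=swt_\beta$, so $e_{sv}$ has the same coefficient in $DU_se_w$ as in $U_sDe_w$. Moreover, $w=swt_\beta$ for the positive root $\beta=w^{-1}\alpha_s$. Hence, $(DU_s-U_sD)e_w=\langle w\lambda,\alpha_s^\vee\rangle e_w$.

Now suppose $sw<w$, so that $DU_se_w=0$. By the lifting property, the only $v\lessdot w$ with $sv>v$ is $v=sw$. We have $sw=wt_\beta$ for the positive root $\beta=-w^{-1}\alpha_s$. Again, $(DU_s-U_sD)e_w=\langle w\lambda,\alpha_s^\vee\rangle e_w$.

It is immediate from the definitions that $H_{s\xi}U_s=U_sH_\xi$. Since $s\xi=\xi-a\alpha_s^\vee$, we conclude that
\[
(D+H_{s\xi})(1+aU_s)-(1+aU_s)(D+H_\xi)=H_{s\xi}-H_\xi+aH_{\alpha_s^\vee}=0. \qedhere
\]
\end{proof}

To prove \cref{thm:matching}, we find the permutation in the Bruhat decomposition of a matrix by comparing the diagonals of two triangular matrices that it intertwines. Defant used this technique to study echelonmotion on modular lattices \cite[Theorem~2.1]{Defant}.

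\begin{proof}[Proof of \cref{thm:matching}]
The vectors $w\lambda$ for $w\in W$ are distinct, so we can choose $\xi\in V$ such that the numbers $\langle w\lambda,\xi\rangle$ are distinct. Write $g=s_m\cdots s_1$ with $s_1,\ldots,s_m\in S$, and define
\[
Y=(1+a_mU_{s_m})\cdots(1+a_1U_{s_1}),\qquad\text{where}\qquad a_i=\langle\alpha_{s_i},s_{i-1}\cdots s_1\xi\rangle.
\]
The matrix $Y$ is invertible because $U_s^2=0$ for all $s\in S$. Its entry $Y_{v,w}$ is $0$ unless $w\leq_{\mathrm L}v$. Repeated applications of Lemma~\ref{lem:intertwine} give
\begin{equation}\label{eq:Y}
(D+H_{g\xi})Y=Y(D+H_\xi).
\end{equation}

Order the basis by a linear extension of the Bruhat order in which the elements of $I$ come first. Then $D+H_\xi$ and $D+H_{g\xi}$ are upper-triangular, and each has distinct diagonal entries. Hence, there are upper-triangular matrices $B$ and $C$, with all diagonal entries equal to $1$, such that
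\[
D+H_\xi=BH_\xi B^{-1}\qquad\text{and}\qquad D+H_{g\xi}=CH_{g\xi}C^{-1}.
\]
Let $P=C^{-1}YB$. Then \eqref{eq:Y} becomes $H_{g\xi}P=PH_\xi$. If $P_{v,w}\neq 0$, then $\langle v\lambda,g\xi\rangle=\langle w\lambda,\xi\rangle$, so $v=gw$. Since $P$ is invertible, it sends each $e_w$ to a nonzero multiple of $e_{gw}$.

For $X\subseteq W$, let $E_X$ be the span of $\{e_w:w\in X\}$. Our choice of linear extension guarantees that $B^{-1}E_I=E_I$, so
\[
YE_I=CPB^{-1}E_I=CE_{gI}.
\]
The principal submatrix of $C$ indexed by $gI$ has determinant $1$, so the coordinate projection from $CE_{gI}$ to $E_{gI}$ is an isomorphism. Therefore, the submatrix of $Y$ with rows indexed by $gI$ and columns indexed by $I$ is invertible. A nonzero term in the expansion of its determinant gives a bijection $\varphi\colon I\to gI$ such that $Y_{\varphi(w),w}\neq 0$ for all $w\in I$. It follows that $w\leq_{\mathrm L}\varphi(w)$ for all $w\in I$.
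\end{proof}

\end{document}
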